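\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Fano manifolds with no Chow semistable embedding]
{K\"ahler-Einstein Fano manifolds of Picard number two with no Chow semistable embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono, Sano and Yotsutani showed that a toric K\"ahler-Einstein Fano manifold of Picard number five is Chow unstable in its pluri-anticanonical embeddings of large degree. We construct K\"ahler-Einstein Fano manifolds of Picard number two which are Chow unstable in the embedding given by \emph{any} very ample line bundle.
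\end{abstract}
\keywords{Chow stability, K\"ahler-Einstein metric, Fano manifold, Picard number, higher Futaki invariant}
\subjclass[2020]{Primary 32Q20, Secondary 14J45, 14L24}

\maketitle

\section{Introduction}

The existence of a constant scalar curvature K\"ahler (cscK) metric is closely related to stability in the sense of Geometric Invariant Theory. This paper concerns the extent to which the relation fails for Chow stability. Let $V$ be an $m$-dimensional projective manifold. A very ample line bundle $L$ gives an embedding $\Psi_L:V\to\PP(H^0(V,L)^*)$. We call $(V,L)$ \emph{Chow semistable} if the closure of the $\mathrm{SL}(H^0(V,L))$-orbit of the Chow form of $\Psi_L(V)$ does not contain the origin, and \emph{Chow unstable} otherwise. It is \emph{Chow polystable} if this orbit is closed. The basic positive result is due to Donaldson \cite{Don} when the automorphism group is discrete, and to Mabuchi \cite{Mab} in general.

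\begin{theorem}[Donaldson, Mabuchi]
Let $L$ be ample and suppose that $c_1(L)$ contains a cscK metric. If the higher Futaki invariants $\mathcal F_{\mathrm{Td}^p}$, $1\le p\le m$, of \cite{Fut} vanish, then $(V,L^k)$ is Chow polystable for all large $k$.
\end{theorem}

The hypothesis on the invariants is necessary even for K\"ahler-Einstein metrics. This was shown in \cite{OSY}, using a manifold found by Nill and Paffenholz \cite{NP}.

\begin{theorem}[Ono-Sano-Yotsutani]\label{thm:OSY}
There is a toric K\"ahler-Einstein Fano manifold $V$ of dimension seven and Picard number five such that $(V,K_V^{-k})$ is Chow unstable for all large $k$.
\end{theorem}

Nakagawa \cite{Nak} extended the construction of \cite{NP} to toric manifolds of higher dimension. Della Vedova and Zuddas \cite{DZ} found an asymptotically Chow unstable cscK surface with a polarization that is not anticanonical, and Odaka \cite{Oda} found unstable K\"ahler-Einstein orbifolds. Recently Delcroix, Lee and Yotsutani \cite[Proposition 7.13]{DLY} gave K-polystable polarizations which are Chow unstable at a prescribed level, though polystable at all large levels.

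The smooth Fano examples above are toric, and a toric example must have Picard number at least three. Indeed, a toric manifold of Picard number at most two is a projective space or a split projective bundle over one \cite{Kle}. If it is K\"ahler-Einstein, its automorphism group is reductive, so it is a product of projective spaces and all the invariants vanish. Moreover, Theorem~\ref{thm:OSY} concerns only large multiples of one polarization. This suggests two questions.

\begin{problem}\label{prob}
Can a K\"ahler-Einstein Fano manifold of Picard number less than three be asymptotically Chow unstable? Can a K\"ahler-Einstein Fano manifold be Chow unstable for every very ample line bundle?
\end{problem}

One family of manifolds answers both questions affirmatively.

\begin{theorem}\label{thm:main}
For each positive integer $t\equiv2\pmod 3$ there is a Fano manifold $V_t$ of Picard number two, whose dimension tends to infinity with $t$, with the following properties.
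\begin{enumerate}
\item[(a)] $V_t$ admits a K\"ahler-Einstein metric.
\item[(b)] For every ample line bundle $L$, $(V_t,L^k)$ is Chow unstable for all large $k$.
\item[(c)] If $t$ is sufficiently large, then $(V_t,L)$ is Chow unstable for every very ample line bundle $L$.
\end{enumerate}
\end{theorem}

A balanced embedding is Chow semistable \cite{Zha}. So in case (c) no very ample line bundle on $V_t$ carries a balanced metric. Taking products gives the following.

\begin{corollary}\label{cor}
For every $\rho\ge2$ there are K\"ahler-Einstein Fano manifolds of Picard number $\rho$ which are Chow unstable for every very ample line bundle. For fixed $\rho\ge3$ they exist in every sufficiently large dimension.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} strengthens Theorem~\ref{thm:OSY} in the Picard number and in the range of embeddings. It does not lower the dimension: $\dim V_2$ is close to $10^8$, and the threshold for $t$ in (c) is effective but far larger. We have made no attempt to optimize these numbers. We have not been able to decide the one remaining value of the Picard number, $\rho=1$.
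\end{remark}

The manifold $V_t$ is the projectivization of a sum of two vector bundles of different slopes over a Fano manifold of Picard number one (Section~\ref{sec:example}). The vanishing of its Futaki invariant is a Diophantine equation of low degree, and the same computation gives (b) (Section~\ref{sec:weights}). We prove (a) by passing to the quotient by $\C^\times$ and applying the method of Abban and Zhuang \cite{AZ} (Section~\ref{sec:KE}). Part (c) follows from divisibility properties of binomial coefficients (Section~\ref{sec:all}). The Appendix contains two auxiliary computations.

\section{The example}\label{sec:example}

Fix a positive integer $t\equiv 2\pmod 3$ and put
\begin{gather*}
e=2999\,t,\qquad r_1=6000\,e,\qquad r_2=6001\,e,\qquad r=r_1+r_2,\\
q=12001\,t,\qquad n=(r+5)/3,\qquad b=n-4-6q .
\end{gather*}
These are positive integers, and $e=r_2-r_1$. We also write
\[
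p_1=r_1+1,\qquad p_2=r_2+1,\qquad \gamma=3p_2-2p_1=(r+2+5e)/2 .
\]
We have
\begin{equation}\label{eq:sizes}
10^7<n\le r_1,\qquad r<3n,\qquad 999<\frac{n-1}{q}<1000,\qquad \gamma>6000\,e .
\end{equation}
The numbers are chosen so that $(r-5e)q=4er$ and $r+2=3(n-1)$. Since $\gamma-5e(r+1)/r=(r-5e)(r+2)/2r$, this gives
\begin{equation}\label{eq:dioph}
\gamma=\frac{5e(r+1)}{r}+\frac{6e(n-1)}{q}.
\end{equation}

Let $y_0,\dots,y_n$ be homogeneous coordinates on $\PP^n$. Choose general quadratic forms $f_0,\dots,f_{r_1}$, general cubic forms $g_0,\dots,g_{r_2}$, and general forms $\varphi_1,\varphi_2$ of degrees $2b$ and $6q$. Put $W_i=\{\varphi_i=0\}$. We use the following three properties.
\begin{enumerate}
\item[(G1)] The $f_i$ have no common zero in $\PP^n$, and neither have the $g_j$.
\item[(G2)] $W_1$ and $W_2$ are smooth and meet transversally.
\item[(G3)] Dehomogenize all the forms on any chart $\{y_l\neq0\}\simeq\C^n$. Then every nontrivial linear combination of $f_0,\dots,f_{r_1},g_0,\dots,g_{r_2},\varphi_1,\varphi_2$ has Hessian of rank at least $12$ at every point.
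\end{enumerate}
Property (G1) holds because $r_1,r_2\ge n$, and (G2) is Bertini's theorem. For (G3), fix a point and a nontrivial combination. The Hessian is then a surjective linear function of the forms, and the symmetric matrices of rank at most $11$ have codimension $\binom{n-10}{2}$. This exceeds $n+r+3$, the number of parameters of the point and the combination. Rank conditions of this kind are familiar from Pukhlikov's work, see \cite{Puk}.

Let $Y$ be the weighted complete intersection
\[
Y=\{w_1^2=\varphi_1(y),\ w_2^6=\varphi_2(y)\}\subset\PP(1^{n+1},b,q).
\]
By (G2) it is a smooth Galois cover of $\PP^n$ with group $\mathbb Z/2\times\mathbb Z/6$. Its Picard group is generated by the pull-back $h$ of the hyperplane class \cite[Theorem 3.7]{Mori}.

Let $x=(x_0,\dots,x_{r_1})$ and $x'=(x'_0,\dots,x'_{r_2})$, so that $[x:x']$ are coordinates on $\PP^{r+1}$. Denote its hyperplane class by $\xi$. Consider the equations
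\begin{equation}\label{eq:equations}
\sum_{i=0}^{r_1}x_if_i(y)=0,\qquad \sum_{j=0}^{r_2}x'_jg_j(y)=0 .
\end{equation}
They define three varieties
\[
V=V_t\subset\PP^{r+1}\times Y,\qquad X\subset\PP^{r+1}\times\PP^n,\qquad B\subset\PP^{r_1}\times\PP^{r_2}\times\PP^n .
\]
By (G1), $V$ and $X$ are $\PP^{r-1}$-bundles over $Y$ and $\PP^n$ respectively, and $B$ is a $\PP^{r_1-1}\times\PP^{r_2-1}$-bundle over $\PP^n$. Hence $V$ is smooth of dimension $m=n+r-1$, and $\operatorname{Pic}V=\mathbb Z\xi\oplus\mathbb Zh$. The class $u\xi+vh$ is ample if and only if $u,v>0$, because both projections of $V$ contract curves.

Put $\Delta=\frac12W_1+\frac56W_2$. We use the same letters for pull-backs from $\PP^n$. By adjunction,
\[
-(K_X+\Delta)=r\xi+(n-4-b-5q)h=r\xi+qh ,
\]
and $-K_V$ is the pull-back of this class under the Galois cover $V\to X$. Thus $V$ is a Fano manifold of Picard number two.

We let $\C^\times$ act on $V$ and $X$ by giving the $x_i$ weight $-p_2$, the $x'_j$ weight $p_1$, and all other coordinates weight zero. The field of invariant rational functions on $X$ is $\C(B)$.

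\section{The Hilbert series and the Chow weights}\label{sec:weights}

For a linearized ample line bundle $L$, let $\wt(L)$ be the sum of the weights on $H^0(V,L)$, and put
\[
\mu(L)=\lim_{k\to\infty}\frac{\wt(L^k)}{k\,h^0(L^k)} .
\]
Suppose that $L$ is very ample. The Chow point is fixed by $\C^\times$. By Mumford's formula \cite[Proposition 2.11]{Mum}, its weight for the action normalized to have determinant one is a nonzero multiple of $\mu(L)-\wt(L)/h^0(L)$. Therefore
\begin{equation}\label{eq:mumford}
(V,L)\text{ is Chow semistable}\quad\Longrightarrow\quad \frac{\wt(L)}{h^0(L)}=\mu(L).
\end{equation}

We compute both sides from the Koszul complex, as is usual for complete intersections (cf.\ \cite{AD}). Let $\cR$ be the quotient of $\C[x,x',y]$ by the two equations \eqref{eq:equations}, graded by the degree in $(x,x')$ and the degree in $y$. Line bundles on $\PP^{r+1}\times\PP^n$ have no $H^1$ or $H^2$, so $H^0(X,u\xi+vh)=\cR_{u,v}$. The monomials $w_1^iw_2^j$ with $i\le1$ and $j\le5$ have degrees
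\[
\Sigma=\{0,q,\dots,5q\}\cup\{b,b+q,\dots,b+5q\},
\]
and they give a decomposition
\begin{equation}\label{eq:decomp}
H^0(V,u\xi+vh)=\bigoplus_{\sigma\in\Sigma}\cR_{u,v-\sigma}.
\end{equation}
For an integer $w$, put $H_d(w)=\binom{w+d}{d}$ if $w\ge0$ and $H_d(w)=0$ if $w<0$. Put
\[
a(v)=\sum_{\sigma\in\Sigma}H_n(v-\sigma).
\]

\begin{lemma}\label{lem:weights}
Let $L=u\xi+vh$ with $u,v\ge1$. Then $\wt(L)/h^0(L)=N/D$, where
\begin{align*}
N&=p_2\,a(v-2)-p_1\,a(v-3)-e\,\frac{u-1}{u+r}\,a(v-5),\\
D&=\frac{u+r+1}{u}\,a(v)-a(v-2)-a(v-3)+\frac{u-1}{u+r}\,a(v-5).
\end{align*}
Moreover
\begin{equation}\label{eq:mu}
\mu(L)=\frac{uv\,\bigl(e(r+1)v+\gamma nu\bigr)}{r(r+1)v^2+5(r+1)n\,uv+6n(n-1)u^2}>0,
\end{equation}
and the same formula holds on $X$.
\end{lemma}

\begin{proof}
Put $\Theta(z)=\sum_{\sigma\in\Sigma}z^\sigma$. The character of $H^0(V,L)$ at $\lambda\in\C^\times$ is the coefficient of $s^uz^v$ in
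\[
\frac{(1-\lambda^{-p_2}sz^2)(1-\lambda^{p_1}sz^3)\,\Theta(z)}
{(1-\lambda^{-p_2}s)^{p_1}(1-\lambda^{p_1}s)^{p_2}(1-z)^{n+1}} .
\]
The $\lambda$-derivative of the denominator vanishes at $\lambda=1$. Hence the generating series of $h^0(L)$ and $\wt(L)$ are the products of $\Theta(z)(1-s)^{-r-2}(1-z)^{-n-1}$ with
\[
(1-sz^2)(1-sz^3)\qquad\text{and}\qquad p_2sz^2-p_1sz^3-es^2z^5
\]
respectively. This gives $h^0(L)=\binom{u+r}{r+1}D$ and $\wt(L)=\binom{u+r}{r+1}N$.

In the variables $\bar s=1-s$ and $\bar z=1-z$, the two polynomials above have lowest order terms $\bar s^2+5\bar s\bar z+6\bar z^2$ and $e\bar s+\gamma\bar z$. The coefficient of $s^{ku}z^{kv}$ in $\bar s^{-i}\bar z^{-j}$ is asymptotic to $(ku)^{i-1}(kv)^{j-1}/((i-1)!(j-1)!)$. Therefore
\[
\mu(L)=\frac{e(r+1)/u+\gamma n/v}{r(r+1)/u^2+5(r+1)n/(uv)+6n(n-1)/v^2},
\]
which is \eqref{eq:mu}. For $X$, replace $\Theta$ by $1$.
\end{proof}

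\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
Let $L=u\xi+vh$ be ample. For large arguments, $a$ agrees with the polynomial $\tilde a(v)=\sum_\sigma\binom{v-\sigma+n}{n}$. Since $\sigma+5\le n$ for all $\sigma\in\Sigma$, we have $\tilde a(0)=1$ and $\tilde a(-1)=\dots=\tilde a(-5)=0$.

Let $N_k$ and $D_k$ be the rational functions of $k$ obtained from $N$ and $D$ by replacing $(u,v,a)$ with $(ku,kv,\tilde a)$. As $k\to0$ we have $N_k\to0$ and $kD_k\to(r+1)/u$. Since $\mu(L)>0$, the rational function $N_k-k\mu(L)D_k$ is not identically zero. So it is nonzero for all large $k$, and \eqref{eq:mumford} applies to $L^k$.
\end{proof}

Next we record the vanishing of the Futaki invariant in the form needed below. Put $R_k=\cR_{kr,kq}$ and $d_k=\dim R_k$. Let $R_{k,i}\subset R_k$ be the part of degree $i$ in $x$.

\begin{lemma}\label{lem:futaki}
$\displaystyle\lim_{k\to\infty}\frac1{kd_k}\sum_i i\dim R_{k,i}=r_1$.
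\end{lemma}

\begin{proof}
By \eqref{eq:dioph} we have $\gamma rq=5e(r+1)q+6e(n-1)r$, so \eqref{eq:mu} gives $\mu(r\xi+qh)=e$. The weight of $R_{k,i}$ is $p_1kr-(r+2)i$. Hence the limit equals $(p_1r-e)/(r+2)=r_1$.
\end{proof}

\section{Existence of K\"ahler-Einstein metrics}\label{sec:KE}

By a \emph{system} $\cL$ on a variety we mean a finite collection of finite dimensional spaces of sections of line bundles. A \emph{basis divisor} of $\cL$ is obtained by choosing a basis of each space and adding up the divisors of all these sections. For a valuation $\nu$, let $\nu(\cL)$ be the maximum of $\nu(\Gamma)$ over all basis divisors $\Gamma$. It is attained whenever the bases are compatible with the filtrations defined by $\nu$.

We say that $(M,\Delta;c\cL)$ is log canonical (lc) at a point if $(M,\Delta+c\Gamma)$ is lc there for every basis divisor $\Gamma$. We write $A_{M,\Delta}$ for the log discrepancy. For a divisorial valuation $\nu$ on $X$, the expected vanishing order is
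\[
S(\nu)=\lim_{k\to\infty}\frac{\nu(R_k)}{kd_k},
\]
see \cite{BJ}. We use the following known results.
\begin{enumerate}
\item[(K1)] A K-polystable Fano manifold admits a K\"ahler-Einstein metric \cite{CDS,Tian}.
\item[(K2)] If $V\to X$ is a Galois cover such that $K_V$ is the pull-back of $K_X+\Delta$, then $V$ is K-polystable if and only if the log Fano pair $(X,\Delta)$ is \cite[Theorem 1.2]{LZ}.
\item[(K3)] K-polystability of a log Fano pair with a torus action can be tested on equivariant special test configurations \cite[Theorem 1.4]{LWX}. A nontrivial one is determined by an invariant divisorial valuation $\nu$, and its Futaki invariant is a positive multiple of $A_{X,\Delta}(\nu)-S(\nu)$ \cite{BHJ,Fuj,Li}. If $\nu$ is trivial on the field of invariant functions, the test configuration is a product.
\end{enumerate}

Each $R_{k,i}$ is a space of sections of $\cO(i,kr-i,kq)$ on $B$. Let $\cL_k$ be the system $\{R_{k,i}\}_i$ on $B$. The main estimate is the following.

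\begin{proposition}\label{prop:lc}
There is $\eta>0$ such that, for all large $k$, $(B,\Delta;c_k\cL_k)$ is lc at every point, where $c_k=(1+\eta)/(kd_k)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a), assuming Proposition~\ref{prop:lc}]
Let $\nu$ be a $\C^\times$-invariant divisorial valuation on $X$. Its restriction $\nu_0$ to $\C(B)$ is trivial or divisorial \cite[Lemma 4.1]{BHJ}. Choose a point of the center of $\nu_0$. We may assume that $x_0,x'_0,y_0$ are nonzero on a neighborhood $U\subset B$ of this point. Put $\tau=x_0/x'_0$ and $\lambda=\nu(\tau)$. Suppose that $\lambda\ge0$; the other case follows by exchanging the roles of $x$ and $x'$.

By invariance, $\nu(\sum\phi_i\tau^i)=\min_i(\nu_0(\phi_i)+i\lambda)$ for $\phi_i\in\C(B)$. The map
\[
U\times\C\to X,\qquad (x,x',y;\tau)\mapsto\bigl([\tau x/x_0:x'/x'_0],y\bigr)
\]
is a chart of the blow-up of $X$ along the smooth subvariety $\{x=0\}$ of codimension $r_1$. The exceptional divisor is $\{\tau=0\}$. Hence
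\[
A_{X,\Delta}(\nu)=A_{B,\Delta}(\nu_0)+\lambda+(r_1-1)\lambda .
\]
Trivializing $R_k$ by $(x'_0)^{kr}y_0^{kq}$, we obtain
\[
\nu(R_k)=\nu_0(\cL_k)+\lambda\sum_i i\dim R_{k,i}.
\]
By Lemma~\ref{lem:futaki} the terms involving $\lambda$ cancel:
\[
A_{X,\Delta}(\nu)-S(\nu)=A_{B,\Delta}(\nu_0)-\lim_{k\to\infty}\frac{\nu_0(\cL_k)}{kd_k}.
\]
If $\nu_0$ is trivial, this is zero. Otherwise Proposition~\ref{prop:lc} shows that it is at least $\frac{\eta}{1+\eta}A_{B,\Delta}(\nu_0)>0$. Now apply (K3), (K2) and (K1).
\end{proof}

To prove the proposition we use the finite level form of \cite[Theorem 3.2]{AZ}. For a prime Cartier divisor $E$, let $\cL^E$ be the system on $E$ formed by the graded pieces of the filtrations by $\ord_E$. Thus a section of order $j$ along $E$ is divided by the $j$-th power of the equation of $E$ and then restricted to $E$.

\begin{lemma}[Abban-Zhuang]\label{lem:AZ}
Let $\pi:M'\to M$ be a proper birational morphism of normal Gorenstein varieties, possibly the identity. Let $E\subset M'$ be a normal prime Cartier divisor with $K_{M'}=\pi^*K_M+(\kappa-1)E$. Let $\Delta$ be an effective $\mathbb Q$-Cartier divisor on $M$ whose pull-back does not contain $E$. Let $p\in M$ satisfy $\pi^{-1}(p)\subset E$.

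If $c\ord_E(\cL)\le\kappa$ and $(E,\Delta|_E;c\cL^E)$ is lc at every point of $\pi^{-1}(p)$, then $(M,\Delta;c\cL)$ is lc at $p$.
\end{lemma}

\begin{proof}
Let $\nu$ be a divisorial valuation whose center contains $p$. Two filtrations of a vector space have a common compatible basis, so there is a basis divisor $\Gamma$ compatible with both $\nu$ and $\ord_E$. Then $\pi^*\Gamma=\ord_E(\cL)E+\Gamma'$, and $\Gamma'|_E$ is a basis divisor of $\cL^E$. By inversion of adjunction \cite{Kaw}, $(M',E+\pi^*\Delta+c\Gamma')$ is lc near $\pi^{-1}(p)$. Since $c\ord_E(\cL)-(\kappa-1)\le1$, the pair $(M,\Delta+c\Gamma)$ is lc at $p$. Thus $A_{M,\Delta}(\nu)\ge c\,\nu(\Gamma)=c\,\nu(\cL)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lc}]
The fibers of $B\to\PP^{r_1}\times\PP^{r_2}$ are intersections of a quadric and a cubic in $\PP^n$. By (G3) and Lemma~\ref{lem:local} in the Appendix, all of them are normal complete intersections of dimension $n-2$, hence irreducible. In particular this morphism is flat.

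Fix $p\in B$. After linear changes of $x$ and of $x'$, and the dual changes of the $f_i$ and $g_j$, the point $p$ lies over $x=x'=[1:0:\dots:0]$. Such changes preserve (G1)--(G3). The fiber through $p$ is $Z=\{f_0=g_0=0\}$.

\smallskip
\emph{Step 1: a chain of divisors.}
Blow up $\{x_1=\dots=x_{r_1}=0\}$ in $B$ and let $E_1$ be the exceptional divisor. Next blow up $\{x'_1=\dots=x'_{r_2}=0\}$ in $E_1$ and let $E_2$ be the exceptional divisor. By flatness these blow-ups are base changes of blow-ups of smooth varieties. Their total spaces and exceptional divisors are normal local complete intersections, the numbers $\kappa$ are $r_1$ and $r_2$, and
\[
E_2=\PP^{r_1-1}\times\PP^{r_2-1}\times Z .
\]
Let $[\theta_1:\dots:\theta_{r_1}]$ and $[\theta'_1:\dots:\theta'_{r_2}]$ be the coordinates on the first two factors. To apply Lemma~\ref{lem:AZ} twice, we must treat every point of $E_2$ above $p$. Fix one. After linear changes of $x_1,\dots,x_{r_1}$ and of $x'_1,\dots,x'_{r_2}$, it is given by $\theta=\theta'=[1:0:\dots:0]$.

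We continue the chain with the divisors $\theta_j=0$ and $\theta'_j=0$ for $j\ge2$, and arrive at $Z$. Finally we cut by $n-9$ general hyperplanes of $\PP^n$ through $p$. Choose coordinates in which they are $y_{10}=0,\dots,y_n=0$. The chain ends with a sevenfold $Z'\subset\PP^9$. Each of these slices is normal, at $p$ by Lemma~\ref{lem:local} and elsewhere by Bertini's theorem. Each is connected, and none is contained in $W_1\cup W_2$.

The form $f_1$ is not in the ideal $(f_0,g_0)$, because the $f_i$ are linearly independent. Neither is $g_1$: otherwise $f_0$ would divide some $g_1-cg_0$, and one of the fibers would have dimension $n-1$. Hence $f_1g_1$ does not vanish identically on $Z$, nor on its general slice $Z'$.

\smallskip
\emph{Step 2: an adapted basis.}
Let $\zeta$ run through homogeneous forms in $y_0,\dots,y_9$ giving a basis of the homogeneous coordinate ring of $Z'$. Consider the elements
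\begin{equation}\label{eq:basis}
x^I(x')^J f_0^\alpha g_0^\beta\, y_{10}^{m_{10}}\cdots y_n^{m_n}\,\zeta\in\cR,
\qquad I_0\alpha=0,\quad J_0\beta=0 .
\end{equation}
The pairs $(I_0,\alpha)$ with $I_0\alpha=0$ have generating series $(1-sz^2)/((1-s)(1-z^2))$, and similarly for $(J_0,\beta)$. It follows that the number of elements \eqref{eq:basis} lying in $R_{k,i}$ is $\dim R_{k,i}$.

The equations \eqref{eq:equations} read $x_0f_0=-\sum_{j\ge1}x_jf_j$ and $x'_0g_0=-\sum_{j\ge1}x'_jg_j$. So $f_0$ has order one along $E_1$, with initial term $-\sum\theta_jf_j$, and similarly for $g_0$ along $E_2$. The successive orders of an element \eqref{eq:basis} of $R_{k,i}$ along the chain are therefore
\begin{equation}\label{eq:orders}
i-I_0+\alpha,\qquad kr-i-J_0+\beta,\qquad I_j,\ J_j\ \ (j\ge2),\qquad m_{10},\dots,m_n .
\end{equation}
Its final initial term is $\pm f_1^\alpha g_1^\beta\zeta|_{Z'}$.

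For given $k$ and $i$, the orders \eqref{eq:orders} determine $I,J,\alpha,\beta$ and the $m_j$. Elements with the same orders have linearly independent final terms, because $Z'$ is integral and $f_1g_1|_{Z'}\ne0$. Hence the elements \eqref{eq:basis} give bases of the spaces $R_{k,i}$, and at every stage of the chain their initial terms give bases of the graded pieces. Consequently the order of the refined system along each divisor of the chain is the sum of the corresponding entry of \eqref{eq:orders} over the basis of $R_k$. These sums depend only on $k$, and not on $p$ or on our choices.

\smallskip
\emph{Step 3: the averages.}
For a quantity $Q$ attached to the elements \eqref{eq:basis}, let $\av{Q}$ be the limit, as $k\to\infty$, of the average of $Q/k$ over the basis of $R_k$. Divide the basis into four classes, according to whether $\alpha$ and $\beta$ are zero or positive.

Within one class, the factors in $(x,x')$ and in $y$ vary independently. The first runs through all monomials of degree $kr$ in $r$, $r+1$ or $r+2$ variables. The second runs through a basis in degree $kq$ of a graded module of Krull dimension $d\in\{n-1,n,n+1\}$. Asymptotically, each free variable among $f_0,g_0,y_{10},\dots,y_n$ carries on average the fraction $1/d$ of the degree. Hence, by \eqref{eq:sizes},
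\begin{equation}\label{eq:av1}
\av{m_j},\ \av{\alpha},\ \av{\beta}<\frac1{999},\qquad
\av{2\alpha+3\beta+\deg\zeta}\le\frac{10q}{n-1}<\frac1{72}.
\end{equation}

Fix whether $\beta$ is zero or positive. Passing from the class $\alpha=0$ to the class $\alpha>0$ removes the variable $x_0$ and adds the variable $f_0$. The limiting ratio of the sizes of the two classes is therefore at most
\[
\frac{r+1}{r}\cdot\frac{q}{2(n-1)}<1 .
\]
So asymptotically at least half of the elements have $\alpha=0$. Among these, the average of $I_0/k$ is at least $r/(r+2)\ge\frac12$. Thus $\av{I_0}\ge\frac14$, and in the same way $\av{J_0}\ge\frac14$.

Lemma~\ref{lem:futaki} says that $\av{i}=r_1$ and $\av{kr-i}=r_2$. Using also the symmetry among $I_1,\dots,I_{r_1}$ and among $J_1,\dots,J_{r_2}$, we get
\begin{equation}\label{eq:av2}
\begin{aligned}
\av{i-I_0+\alpha}&<r_1,&\qquad \av{I_j}&=1-\av{I_0}/r_1<1,\\
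\av{kr-i-J_0+\beta}&<r_2,&\qquad \av{J_j}&=1-\av{J_0}/r_2<1
\end{aligned}
\end{equation}
for $j\ge1$.

The inequalities \eqref{eq:av1} and \eqref{eq:av2} are strict. So for small $\eta>0$ and large $k$, both independent of $p$, the condition $c_k\ord_E\le\kappa$ of Lemma~\ref{lem:AZ} holds at every stage. Moreover every basis divisor $\Gamma$ of the final system on $Z'$ is cut out by a form of some degree $\ell$ with $c_k\ell\le1/72$. It remains to prove that $(Z',\Delta+c_k\Gamma)$ is lc at $p$.

\smallskip
\emph{Step 4: the last slice.}
By Lemma~\ref{lem:local}, the intersection of $Z'$ with any subcollection of those $W_i$ which pass through $p$ has the expected dimension and is canonical at $p$. By inversion of adjunction, $(Z',W_1+W_2)$ is lc at $p$.

Let $\pi:\tilde Z\to Z'$ be the blow-up of $p$, with exceptional divisor $E\subset\PP^8$. By Lemma~\ref{lem:local}, $E$ is a smooth connected complete intersection, $\tilde Z$ is smooth along $E$, and the discrepancy of $E$ is nonnegative. Write $\pi^*\Gamma=\tilde\Gamma+jE$. Then
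\[
j\le j\deg E=\deg(\tilde\Gamma|_E)=\operatorname{mult}_p\Gamma\le\deg\Gamma=6\ell .
\]
The multiplicity of $\tilde\Gamma$ at a point of $E$ is at most $\deg(\tilde\Gamma|_E)$. So $\pi^*\Gamma$ has multiplicity at most $12\ell$ at every point of $E$. Since $6c_k\cdot12\ell\le1$, the pair $(\tilde Z,6c_k\pi^*\Gamma)$ is lc along $E$, and hence $(Z',6c_k\Gamma)$ is lc at $p$. Finally,
\[
\Delta+c_k\Gamma\le\tfrac56(W_1+W_2)+\tfrac16(6c_k\Gamma),
\]
and log canonicity is preserved by convex combinations.
\end{proof}

\section{Instability of all the embeddings}\label{sec:all}

Let $L=u\xi+vh$ be very ample. Then $u\ge1$, and
\begin{equation}\label{eq:vb}
v\ge b>0.99\,n .
\end{equation}
Indeed, if $v<b$, then \eqref{eq:decomp} shows that every section of $L$ is invariant under the involution $w_1\mapsto-w_1$, so $L$ does not separate points.

In this section $C$ denotes absolute constants, not always the same. By \eqref{eq:sizes} and \eqref{eq:vb}, the numbers $n,r,e,p_1,p_2,\gamma$ are at most $4v$. We write $\mu=\mu(L)$, and we keep the notation $N$, $D$ of Lemma~\ref{lem:weights}.

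\begin{lemma}\label{lem:ubound}
If $N=\mu D$, then $u\le v^C$.
\end{lemma}

\begin{proof}
As $u\to\infty$, the quantity $6(n-1)(N-\mu D)$ tends to
\begin{equation}\label{eq:T}
\begin{aligned}
T(v)={}&6(n-1)\bigl(p_2a(v-2)-p_1a(v-3)-e\,a(v-5)\bigr)\\
&-\gamma v\bigl(a(v)-a(v-2)-a(v-3)+a(v-5)\bigr).
\end{aligned}
\end{equation}
Since $0\le a(v-j)\le a(v)$, the formulas of Lemma~\ref{lem:weights} show that the error is at most $v^Ca(v)/u$. By Lemma~\ref{lem:T} in the Appendix, $T(v)\ge H_{n-3}(v)$. On the other hand,
\[
a(v)\le12H_n(v)\le12(v+1)^3H_{n-3}(v).
\]
The claim follows.
\end{proof}

The next lemma says that binomial coefficients with widely separated arguments satisfy no relation with small integer coefficients. The treatment of the small primes is that of Erd\H os \cite{Erd}.

\begin{lemma}\label{lem:arith}
Fix $C$, and let $t$ be sufficiently large in terms of $C$. Let $v\ge b$, and let $P_\sigma$ $(\sigma\in\Sigma)$ be integers with $|P_\sigma|\le v^C$ and
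\[
\sum_{\sigma\in\Sigma}P_\sigma H_{n-5}(v-\sigma)=0 .
\]
Then $P_0=P_q=\dots=P_{5q}=0$.
\end{lemma}

\begin{proof}
Write $H=H_{n-5}$. Suppose that the least $\sigma$ with $P_\sigma\neq0$ is at most $5q$, and put $w=v-\sigma\ge v/2$. Then $P_\sigma H(w)$ is a combination of at most $11$ numbers $H(w-d)$ with $q\le d\le n-5$. The coefficients are integers of absolute value at most $v^C$.

Suppose first that $w\le n^{3/2}$. For each such $d$,
\[
\frac{H(w-d)}{H(w)}\le\frac{H(w-q)}{H(w)}\le\Bigl(1+\frac{n-5}{w}\Bigr)^{-q}\le\exp\Bigl(-\frac{q}{4\sqrt n}\Bigr).
\]
Since $q>(n-1)/1000$ and $v\le2n^{3/2}$, this gives $|P_\sigma|<1$ for large $t$, a contradiction.

Suppose next that $w>n^{3/2}$. Let $Q$ be the largest divisor of $\binom wq$ all of whose prime factors exceed $2n$. We have
\[
H(w-d)=\frac{(w-d+1)\cdots(w-d+n-5)}{(n-5)!}.
\]
For $q\le d\le n-5$, the numerator contains the factors $w-q+1,\dots,w$. Hence $Q$ divides $H(w-d)$. A prime greater than $2n$ which divides one of $w-q+1,\dots,w$ divides none of $w+1,\dots,w+n-5$. Hence $Q$ is coprime to $H(w)$. It follows that $Q$ divides $P_\sigma$.

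Every prime power dividing $\binom wq$ is at most $w$, and $\binom wq\ge(w/q)^q\ge w^{q/3}$. The number of primes up to $2n$ is $o(n)$, so it is less than $q/12$ for large $t$. Thus $Q\ge w^{q/4}>v^C$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (c)]
Suppose that $(V,L)$ is Chow semistable. Then $N=\mu D$ by \eqref{eq:mumford}, and $u\le v^C$ by Lemma~\ref{lem:ubound}. Multiply $N-\mu D$ by $u(u+r)$ and by the denominator in \eqref{eq:mu}. We get a relation
\[
\sum_{j=0}^5 \varepsilon_j\,a(v-j)=0
\]
with integers $|\varepsilon_j|\le v^C$. Here $\varepsilon_0\ne0$, because $\mu>0$. For $0\le j\le5$ and every integer $w$,
\[
n(n-1)\cdots(n-4)\,H_n(w-j)=H_{n-5}(w)\prod_{i=0}^{j-1}(w-i)\prod_{i=j}^{4}(w+n-i).
\]
Therefore $\sum_{\sigma\in\Sigma}P(v-\sigma)H_{n-5}(v-\sigma)=0$, where
\[
P(w)=\sum_{j=0}^5\varepsilon_j\prod_{i=0}^{j-1}(w-i)\prod_{i=j}^{4}(w+n-i).
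\]
The integers $P(v-\sigma)$ are bounded by $v^C$, with $C$ absolute. By Lemma~\ref{lem:arith}, for large $t$ the polynomial $P$ has the six distinct roots $v,v-q,\dots,v-5q$. But $P$ has degree at most five, and $P(0)=\varepsilon_0\,n(n-1)\cdots(n-4)\neq0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $t$ as in (c). For $\rho=2$ use $V_t$. For $\rho\ge3$ use $V_t\times\PP^j\times(\PP^1)^{\rho-3}$ with any $j\ge1$, and let $\C^\times$ act on the first factor only. This product is K\"ahler-Einstein. A very ample line bundle on it has the form $L\boxtimes L'$ with $L$ very ample on $V_t$. Both sides of the equality in \eqref{eq:mumford} are the same for $L\boxtimes L'$ as for $L$, and we have just shown that they differ for $L$.
\end{proof}

\section{Appendix}

\subsection{Local structure of the intersections in Section~\ref{sec:KE}}

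\begin{lemma}\label{lem:local}
Let $F_1,\dots,F_c$, with $c\le4$, be polynomials on $\C^n$ vanishing at $p$. Suppose that every nontrivial linear combination of them has Hessian of rank at least $12$ at $p$. Let $\Lambda$ be a general $9$-dimensional affine subspace through $p$, and put $G=\Lambda\cap\{F_1=\dots=F_c=0\}$.

Then $G$ has dimension $9-c$ at $p$. The exceptional divisor $E$ of the blow-up of $G$ at $p$ is a smooth connected complete intersection in $\PP^8$, the blow-up is smooth along $E$, and the discrepancy of $E$ is nonnegative. In particular $G$ is normal and canonical at $p$. The intersection of $\{F_1=\dots=F_c=0\}$ with any affine subspace containing $\Lambda$ is a normal complete intersection at $p$.
\end{lemma}

\begin{proof}
Take $p$ as the origin. After a linear change of the $F_i$, the first $l$ of them have independent linear terms and the others have no linear term. Let $\Pi$ be the common kernel of the linear terms. Let $Q_{l+1},\dots,Q_c$ be the restrictions to $\Pi$ of the quadratic terms of the others. Every nontrivial combination of the $Q_i$ has rank at least $12-2l$.

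The locus in $\Pi$ where the differentials of the $Q_i$ are dependent is the union of the kernels of these combinations. It is a cone of codimension at least
\[
12-2l-(c-l-1)\ge9-l=\dim(\Lambda\cap\Pi).
\]
So $\Lambda\cap\Pi$ meets it at most at the origin. By Bertini's theorem, the initial forms of the $F_i|_\Lambda$ cut out a smooth complete intersection of dimension $8-c\ge4$ in $\PP^8$. They therefore form a regular sequence and define the tangent cone of $G$.

This proves the claims on $E$, and a variety is smooth along a smooth Cartier divisor. By adjunction the discrepancy is $8-l-2(c-l)\ge0$. Thus $G$ is a complete intersection of dimension at least five with at most an isolated singularity at $p$, so it is normal and canonical there. The last claim holds because a local ring is normal if its quotient by a regular sequence is normal.
\end{proof}

\subsection{The estimate used in Section~\ref{sec:all}}

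\begin{lemma}\label{lem:T}
For $v\ge b$, the quantity \eqref{eq:T} satisfies $T(v)\ge H_{n-3}(v)$.
\end{lemma}

\begin{proof}
Put $\psi=1+2z+2z^2+z^3$, so that $(1-z^2)(1-z^3)=(1-z)^2\psi$. The two brackets in \eqref{eq:T} have generating series
\[
\frac{z^2(p_2+ez+ez^2)\,\Theta(z)}{(1-z)^n}\qquad\text{and}\qquad\frac{\psi(z)\,\Theta(z)}{(1-z)^{n-1}} .
\]
Multiplication by $v$ corresponds to $z\,d/dz$. Since $\gamma=p_2+2e$, we have
\[
6z^2(p_2+ez+ez^2)-\gamma z\psi=z(1-z)\bigl(\gamma(z^2+3z-1)-6ez(2+z)\bigr).
\]
It follows that
\[
\sum_vT(v)z^v=\frac{1}{(1-z)^{n-1}}\sum_{\sigma\in\Sigma}z^\sigma\bigl(\Phi(z)-\gamma\sigma\psi(z)\bigr),
\]
where
\[
\Phi=-\gamma(n+1)z+\bigl((n-1)(3\gamma-12e)-4\gamma\bigr)z^2+\bigl((n-1)(\gamma-6e)-3\gamma\bigr)z^3 .
\]

Pair $\sigma\in\{0,q,\dots,5q\}$ with $\sigma^*=n-4-q-\sigma\in\Sigma$, and write
\[
\frac{z^\sigma(\Phi-\gamma\sigma\psi)+z^{\sigma^*}(\Phi-\gamma\sigma^*\psi)}{1-z}=\gamma n\sum_{j\ge\sigma}e_jz^j .
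\]
The pair contributes $\gamma n\sum_je_jH_{n-3}(v-j)$ to $T(v)$. For $j\ge\sigma^*+3$, equation \eqref{eq:dioph} gives
\[
\gamma n\,e_j=2\Phi(1)-6\gamma(n-4-q)=6\gamma q-36e(n-1)=\frac{30eq(r+1)}{r}>0 .
\]

By \eqref{eq:sizes} we have $\sigma/n<0.0051$, $0<1-\sigma^*/n<0.0061$ and $e/\gamma<1/6000$. Hence the coefficient vectors of $(\Phi-\gamma\sigma\psi)/(\gamma n)$ and $(\Phi-\gamma\sigma^*\psi)/(\gamma n)$ differ from $(0,-1,3,1)$ and $(-1,-3,1,0)$ respectively by less than $0.05$ in the $\ell^1$-norm. So the remaining $e_j$ lie within $0.1$ of the following values.
\[
\begin{array}{c|ccccccc}
j&\sigma&\sigma+1&\sigma+2&\sigma+3,\dots,\sigma^*-1&\sigma^*&\sigma^*+1&\sigma^*+2\\\hline
e_j&0&-1&2&3&2&-1&0
\end{array}
\]

The function $H_{n-3}$ is nonnegative and nondecreasing, and $1.9-1.1-0.1>0$. So the terms with $j\ge\sigma+4$ have nonnegative sum. For $w\ge0.97n$ we have
\[
\frac{H_{n-3}(w-1)}{H_{n-3}(w)}=\frac{w}{w+n-3}\ge0.49 ,
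\]
and $v-\sigma-2\ge n-6-11q>0.97n$. Therefore the first four terms add up to at least
\[
\Bigl(-0.1+0.49\,\bigl(-1.1+1.9\cdot0.49+2.9\cdot0.49^2\bigr)\Bigr)H_{n-3}(v-\sigma)\ \ge\ 0.1\,H_{n-3}(v-\sigma).
\]
Thus every pair contributes positively, and the pair with $\sigma=0$ contributes at least $0.1\,\gamma n\,H_{n-3}(v)\ge H_{n-3}(v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022), e15.

\bibitem{AD} C.~Arezzo and A.~Della Vedova, \emph{On the K-stability of complete intersections in polarized manifolds}, Adv. Math. 226 (2011), 4796--4815.

\bibitem{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020), 107062.

\bibitem{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017), 743--841.

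\bibitem{CDS} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler-Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. 28 (2015), 183--278.

\bibitem{DLY} T.~Delcroix, K.~L.~Lee and N.~Yotsutani, \emph{Spherical secondary polytopes and equivariant Chow polytopes}, arXiv:2611.41445.

\bibitem{DZ} A.~Della Vedova and F.~Zuddas, \emph{Scalar curvature and asymptotic Chow stability of projective bundles and blowups}, Trans. Amer. Math. Soc. 364 (2012), 6495--6511.

\bibitem{Don} S.~K.~Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001), 479--522.

\bibitem{Erd} P.~Erd\H os, \emph{A theorem of Sylvester and Schur}, J. London Math. Soc. 9 (1934), 282--288.

\bibitem{Fuj} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019), 309--338.

\bibitem{Fut} A.~Futaki, \emph{Asymptotic Chow semi-stability and integral invariants}, Internat. J. Math. 15 (2004), 967--979.

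\bibitem{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007), 129--133.

\bibitem{Kle} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. 35 (1988), 254--266.

\bibitem{Li} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017), 3147--3218.

\bibitem{LWX} C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021), 1175--1214.

\bibitem{LZ} Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. 33 (2022), 2250007.

\bibitem{Mab} T.~Mabuchi, \emph{An energy-theoretic approach to the Hitchin-Kobayashi correspondence for manifolds, I}, Invent. Math. 159 (2005), 225--243.

\bibitem{Mori} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975), 619--646.

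\bibitem{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.

\bibitem{Nak} Y.~Nakagawa, \emph{On the examples of Nill and Paffenholz}, Internat. J. Math. 26 (2015).

\bibitem{NP} B.~Nill and A.~Paffenholz, \emph{Examples of K\"ahler-Einstein toric Fano manifolds associated to non-symmetric reflexive polytopes}, Beitr. Algebra Geom. 52 (2011), 297--304.

\bibitem{Oda} Y.~Odaka, \emph{The Calabi conjecture and K-stability}, Int. Math. Res. Not. (2012), 2272--2288.

\bibitem{OSY} H.~Ono, Y.~Sano and N.~Yotsutani, \emph{An example of an asymptotically Chow unstable manifold with constant scalar curvature}, Ann. Inst. Fourier 62 (2012), 1265--1287.

\bibitem{Puk} A.~V.~Pukhlikov, \emph{Birationally rigid Fano fibre spaces. II}, Izv. Math. 79 (2015), 809--837.

\bibitem{Tian} G.~Tian, \emph{K-stability and K\"ahler-Einstein metrics}, Comm. Pure Appl. Math. 68 (2015), 1085--1156.

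\bibitem{Zha} S.~Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996), 77--105.

\end{thebibliography}

\end{document}
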